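\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\aaa}{\mathcal A}
\newcommand{\bb}{\mathcal B}
\newcommand{\ff}{\mathcal F}
\newcommand{\g}{\mathcal G}
\newcommand{\h}{\mathcal H}
\newcommand{\pp}{\mathcal P}
\newcommand{\s}{\mathcal S}
\newcommand{\E}{\mathbb E}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\title{Complete $t$-intersection theorems for general families of sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\aaa$ be an arbitrary family of $k$-element sets. A Frankl family consists of all members of $\aaa$ that contain at least $t+r$ elements of a fixed $(t+2r)$-element set. Let $M_t$ be the size of the largest one. We prove that every $t$-intersecting subfamily of $\aaa$ lies in a single Frankl family, apart from at most $\sum_{s\ge1}K^sM_{t+s}$ sets, where $K=O(\log 2(k-t))$. Hence the analogue of the Ahlswede--Khachatrian theorem holds in $\aaa$ asymptotically if $M_t,M_{t+1},\ldots$ decay with ratio much larger than $K$, and exactly if the ratio is at least $k-t+3K$. Both thresholds are nearly optimal. For large $n$, we deduce complete $t$-intersection theorems for Hamilton cycles of $K_n$ and for graphs with any bounded degree sequence. The latter includes the theorem of Keller, Kupavskii, Lifshitz and Sheinfeld on permutations.
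\end{abstract}
\maketitle

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$, and $\binom Vk$ stands for the family of $k$-element subsets of a finite set $V$. A family is \textit{$t$-intersecting} if every two of its sets share at least $t$ elements. Given a non-empty \textit{ambient family} $\aaa\subset\binom Vk$, one asks for its largest $t$-intersecting subfamily. An answer that covers all $t$ is known as a complete $t$-intersection theorem. The natural candidates are the \textit{Frankl families}
\begin{equation}\label{eqfr}
\{A\in\aaa:\ |A\cap X|\ge t+r\},\qquad X\subset V,\quad |X|=t+2r,\quad r=0,1,\ldots
\end{equation}
Those with $r=0$ are called \textit{trivial}. We denote the largest size of a family \eqref{eqfr} by $M_t=M_t(\aaa)$. Throughout the paper, $d=k-t$.

For $\aaa=\binom{[n]}k$ the question goes back to Erd\H os, Ko and Rado \cite{EKR}. Following the work of Frankl \cite{F} and Wilson \cite{W}, Ahlswede and Khachatrian \cite{AK} proved Frankl's conjecture that the answer is always $M_t$. Their proof relies on shifting, which is not available for most other structures.

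For permutations, viewed as perfect matchings of $K_{n,n}$, the problem was raised by Deza and Frankl \cite{DF}. Ellis, Friedgut and Pilpel \cite{EFP} solved it for $n\ge n_0(t)$ and conjectured that the answer is again always $M_t$. The spread approximation method of Kupavskii and Zakharov \cite{KZ} led, through \cite{Kperm,Sae}, to a proof of this conjecture for all $n\ge n_0$ by Keller, Kupavskii, Lifshitz and Sheinfeld \cite{KKLS}. With the same method Iarovikova and Kupavskii \cite{IK}, extending \cite{trees}, showed that for spanning trees of a large complete graph trivial families are extremal for every $t\ge2$. Each of these proofs depends on estimates specific to its ambient family, and the authors of \cite{KKLS} express the hope of obtaining complete theorems for further structures.

In this paper we show that Frankl families govern the problem in \textit{every} ambient family, up to an error expressed through $M_{t+1},M_{t+2},\ldots$ alone. Our main result is as follows.

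\begin{theorem}\label{thmmain}
There is an absolute constant $C$ with the following property. Let $1\le t<k$ and $K=C\ln(2d)$. For any $\aaa\subset\binom Vk$ and any $t$-intersecting $\ff\subset\aaa$ there is a Frankl family $\bb$ as in \eqref{eqfr} such that
$$|\ff\setminus\bb|\le\sum_{s=1}^dK^sM_{t+s}.$$
\end{theorem}

We say that $\aaa$ has \textit{growth $q$ at $t$} if $M_t\ge q^sM_{t+s}$ for all $s\in[d]$. This condition concerns only the conjectured answer. As we shall see, it can be checked by local replacements, without knowing the optimal $X$.

\begin{theorem}\label{thmgrowth}
In the notation of Theorem~\ref{thmmain}, let $\aaa$ have growth $q$ at $t$.
\begin{itemize}
\item[(i)] If $q\ge2K$, then every $t$-intersecting $\ff\subset\aaa$ has all but at most $\frac{2K}qM_t$ of its sets in one Frankl family. In particular, $|\ff|\le(1+\frac{2K}q)M_t$.
\item[(ii)] If $q\ge d+3K$, then every largest $t$-intersecting subfamily of $\aaa$ is a Frankl family.
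\end{itemize}
\end{theorem}

Neither threshold can be lowered by much. With growth of order $\log d/\log\log d$, a $t$-intersecting family may exceed $M_t$ by an unbounded factor, and part (ii) fails for growth $d+1$. The examples are given in Section~\ref{secsharp}.

Our first application is to \textit{hereditary} families, that is, families closed under taking subsets. The $t$-intersection problem for their layers was posed by Borg \cite{B}. The results of \cite{B,Kher} concern the range in which trivial families are extremal, and there the maximal sets have to be of size at least about $td$. The hypotheses below involve only $d$ and $N-k$, and they allow non-trivial extremal families.

\begin{theorem}\label{thmher}
There is an absolute constant $C'$ with the following property. Let $\h$ be a hereditary family whose maximal sets have size at least $N$, let $\aaa$ consist of its $k$-element sets, and let $1\le t<k$. If $N-k\ge C'd\ln(2d)$, then every $t$-intersecting $\ff\subset\aaa$ satisfies
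$$|\ff|\le\Big(1+\frac{C'd\ln(2d)}{N-k}\Big)M_t.$$
If $N-k\ge C'd^2$, then every largest such $\ff$ is a Frankl family.
\end{theorem}

This covers, for instance, forests and matchings in an arbitrary graph, and independent sets in an arbitrary matroid.

The second application is to spanning subgraphs, viewed as sets of edges. Their growth may be only a fraction of $d$, so Theorem~\ref{thmgrowth} (ii) does not apply. Nevertheless, part (i) leads to an exact result for all $t$.

\begin{theorem}\label{thmspan}
For every $\Delta$ there is $n_0$ such that the following holds for $n\ge n_0$. Let $\aaa\ne\emptyset$ be either
\begin{itemize}
\item[(a)] the family of all Hamilton cycles of $K_n$, or
\item[(b)] the family of all subgraphs with prescribed degrees $f(v)\in[\Delta]$, $v\in[n]$, of a complete graph or of a complete bipartite graph on $[n]$.
\end{itemize}
Let $k$ be the number of edges in a member of $\aaa$. Then, for every $t\in[k]$, every largest $t$-intersecting subfamily of $\aaa$ is a Frankl family. If $t\le k-3$, then $X$ in \eqref{eqfr} can be chosen so that its degrees do not exceed those of the members of $\aaa$.
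\end{theorem}

The bipartite case with $\Delta=1$ is the complete intersection theorem of \cite{KKLS}, which thus receives a short new proof. Like \cite{IK,KKLS}, we need $n$ to be large, so the conjecture of \cite{EFP} remains open for small $n$. Hamilton cycles turn out to behave differently from both trees and permutations: as $t$ grows, trivial families stop being extremal and later become extremal again.

\begin{corollary}\label{corham}
Fix $\tau\in(0,1)$, let $n$ be large and put $t=\lfloor\tau n\rfloor$. The largest $t$-intersecting families of Hamilton cycles of $K_n$ are trivial if $\tau\in(0,\frac13)\cup(\frac12,\frac{11}{15})$, and are not trivial if $\tau\in(\frac13,\frac12)\cup(\frac{11}{15},1)$.
\end{corollary}

The only external result that we use is the spread lemma. Our approach is inspired by spread approximations \cite{KZ}, in which a family is cut into pieces of the form `a common core plus a spread remainder'. We replace the core by a \textit{centre}, which the sets need not contain, and make the symmetric differences with the centre spread. Differences from one fixed permutation were used earlier in \cite{DF,KKLS}.

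Section~\ref{secpre} contains the preliminaries, and in Section~\ref{secsize} we estimate the growth of the families from Theorems~\ref{thmher} and~\ref{thmspan}. Theorem~\ref{thmmain} is proved in Sections~\ref{secout}--\ref{secpeel}, which do not depend on Section~\ref{secsize}. The remaining sections contain the applications and the examples.

\section{Preliminaries}\label{secpre}

We call $|A\sd B|$ the \textit{distance} between the sets $A$ and $B$. A family of $k$-element sets is $t$-intersecting exactly when all distances in it are at most $2d$. For $X\subset V$ we define the \textit{ball} and the \textit{sphere}
$$\bb(X,j)=\{A\in\aaa:|A\sd X|\le j\},\qquad \s(X,j)=\{A\in\aaa:|A\sd X|=j\},$$
and put $m_j=m_j(\aaa)=\max_X|\bb(X,j)|$.

Since $|A\sd X|=k+|X|-2|A\cap X|$, the distances from $X$ to the members of $\aaa$ all have the same parity, and the family \eqref{eqfr} equals $\bb(X,d)$. Conversely, if $\bb(X,d)\ne\emptyset$, then $|X|\ge t$. If in addition $|X|-t$ is odd, then $\bb(X,d)=\bb(X,d-1)\subset\bb(X\setminus\{x\},d)$ for any $x\in X$. Thus every ball of radius $d$ is contained in a Frankl family, and $M_{t+s}=m_{d-s}$ for $0\le s\le d$.

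\begin{observation}\label{obsone}
Let $y\in V$. The sets $A\in\bb(X,j)$ with $y\in A\sd X$ lie in $\bb(X\sd\{y\},j-1)$. In particular, there are at most $m_{j-1}$ of them.
\end{observation}

A random subset $D$ of $V$ is \textit{$\kappa$-spread} if $\Pr[Y\subset D]\le\kappa^{-|Y|}$ for all $Y\subset V$. If we condition it on an event of probability at least $1/2$, then it remains $\kappa/2$-spread. We use the spread lemma of Alweiss, Lovett, Wu and Zhang \cite{ALWZ} in the following form, due to Frankston, Kahn, Narayanan and Park \cite{FKNP}.

\begin{theorem}\label{thmspread}
There is an absolute constant $C_0$ such that the following holds for all $\ell\ge1$. Let $D$ be a $\kappa$-spread random set of size at most $\ell$, where $\kappa\ge C_0\ln(2\ell)$. Then a uniformly random subset of $V$ contains a set from the support of $D$ with probability greater than $1/2$.
\end{theorem}

Applying this to a random subset and to its complement, as in \cite{ALWZ}, we get the next lemma.

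\begin{lemma}\label{lemdisj}
If $D$ and $D'$ both satisfy the assumptions of Theorem~\ref{thmspread}, then some set from the support of $D$ is disjoint from some set from the support of $D'$.
\end{lemma}

\section{Sizes of Frankl families}\label{secsize}

\begin{lemma}\label{lemher}
Let $\aaa$ be as in Theorem~\ref{thmher}, with $N>k+d$. Then $\aaa$ has growth $(N-k-d)/(2d)$ at $t$.
\end{lemma}
\begin{proof}
Let $t\le u<k$. Take a Frankl family of size $M_{u+1}$, defined by a set $X$ with $|X|=u+1+2r$. It is non-empty, so $r<d$. Each of its members contains more than half of $X$, and hence some $x\in X$ lies in at least $M_{u+1}/2$ members.

For each such member $B$ we have $|B\cup X|\le k+r$. A maximal set of $\h$ containing $B$ therefore has at least $N-k-d$ elements $y\notin B\cup X$. The set $B'=(B\setminus\{x\})\cup\{y\}$ belongs to $\aaa$ and contains at least $u+r$ elements of the $(u+2r)$-element set $X\setminus\{x\}$. It arises at most $|B'\setminus X|\le d$ times. Thus $M_u\ge\frac{N-k-d}{2d}M_{u+1}$.
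\end{proof}

In the rest of this section $\aaa$ is as in Theorem~\ref{thmspan}, $V$ is the edge set of the host graph, and $n$ is large. In case (a) we put $f\equiv\Delta=2$. Implicit constants may depend on $\Delta$. Note that $k=\Theta(n)$.

Let $B\in\aaa$, and let $H\supset B$ be a graph of maximum degree at most $3\Delta$. Two edges of $B$ are \textit{far} in $H$ if they are disjoint and no edge of $H$ joins them. Each edge is far from all but $O(1)$ others. If $uv$ and $ww'$ are far, then replacing them by one of the pairs $uw,vw'$ and $uw',vw$ gives a member of $\aaa$: we take the pair that keeps the cycle connected or respects the bipartition. We call this a \textit{switching}. The two added edges are not in $H$. Given the result and the edge $uv$, there are at most $\Delta^2$ possibilities for the pair $(B,ww')$.

For $j<k$, we call $X$ \textit{$j$-admissible with parameter $r$} if $\deg_X\le f$ and $|X|=k-j+2r$ for an integer $r\ge0$. Then $|X|\le k$, so $r\le j/2$. A member of $\bb(X,j)$ omits at most $r$ edges of $X$. A member of $\s(X,j)$ omits exactly $r$ of them and has $j-r\ge j/2$ edges outside $X$, which we call \textit{new}.

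\begin{observation}\label{obsadm}
If $X$ is not $j$-admissible, then $\bb(X,j)$ is covered by $\Delta+1$ balls of radius $j-1$.
\end{observation}
\begin{proof}
If $|X|$ is not of the required form, then $\s(X,j)$ is empty. If $X$ has $f(v)+1$ edges at a vertex $v$, then every member of $\aaa$ omits one of them, and Observation~\ref{obsone} applies.
\end{proof}

\begin{lemma}\label{lemsmall}
Fix $j$. If $X$ is $j$-admissible with parameter $r$, then $|\bb(X,j)|=O_j(n^r)$. Moreover, $m_j=O_j(n^{\lfloor j/2\rfloor})$, and $m_j=\Omega_j(n^{\lfloor j/2\rfloor})$ if $j\ge3$.
\end{lemma}
\begin{proof}
There are $O_j(n^r)$ choices for the omitted edges. They determine the degrees of the graph formed by the edges outside $X$. This graph has at most $j$ edges, so there are $O_j(1)$ choices for it. The upper bound on $m_j$ follows by induction from $m_0=1$ and Observation~\ref{obsadm}.

Fix $B\in\aaa$ and $x\in B$. Switching $x$ with far edges gives $\Omega(n)$ members of $\bb(B\setminus\{x\},3)$. For $r\ge2$, there are $\Omega_r(n^r)$ sets of pairwise far edges $u_1v_1,\ldots,u_rv_r$ in $B$, and for each of them some member of $\aaa$ omits exactly these edges of $B$. Indeed, in case (a) we reverse all but one of the $r$ remaining paths. In case (b) we use the edges $u_iv_{i+1}$, with indices modulo $r$ and with all $u_i$ in one class if the host is bipartite. Hence $m_{2r+1}\ge m_{2r}=\Omega_r(n^r)$.
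\end{proof}

\begin{lemma}\label{lemgrowth}
There is $\beta=\beta(\Delta)>0$ such that, for $n$ large in terms of $\Delta$, the family $\aaa$ has growth $\beta d$ at every $t\in[k-1]$.
\end{lemma}
\begin{proof}
Let $j_0$ be a large even constant. We claim that if $j_0\le j<k$ and $m_j>(\Delta+1)m_{j-1}$, then
\begin{equation}\label{eqstep}
m_{j+1}\ge\frac{j+1}{10\Delta^2}\,m_j>(\Delta+1)m_j.
\end{equation}
Take $X$ with $|\bb(X,j)|=m_j$. It is $j$-admissible by Observation~\ref{obsadm}, and $|\s(X,j)|\ge m_j/2$. Each member of the sphere contains more than half of $X$, so some $x\in X$ lies in at least $m_j/4$ of them. In each such member $B$, switch $x$ with a new edge that is far from it in $B\cup X$. There are at least $j/2-O(1)$ choices. The result lies in $\bb(X\setminus\{x\},j+1)$ and arises at most $\Delta^2$ times. This proves \eqref{eqstep}.

By Lemma~\ref{lemsmall} we have $m_{j_0}/m_{j_0-1}=\Omega(n)$. By induction, \eqref{eqstep} holds for all $j_0\le j<k$. Since $m_j$ is non-decreasing, we get $m_{j+1}\ge(j+1)m_j/j_0$ for all $0\le j<k$. Finally, $d(d-1)\cdots(d-s+1)\ge(d/e)^s$, so we may take $\beta=1/(ej_0)$.
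\end{proof}

\section{Outline of the proof}\label{secout}

Fix $\lambda$ of order $\log(2d)$, and let $X$ maximize $\sum_{A\in\ff}\lambda^{-|A\sd X|}$. Sample $A$ with probability proportional to its term in this sum. The maximality of $X$ implies that $A\sd X$ is $\lambda$-spread. Let $d-s$ be a median of $|A\sd X|$. We peel off the part of $\ff$ within distance $d-s$ of $X$, call it a piece of \textit{depth} $s$, and repeat.

By the spread lemma, the centres of two pieces of depths $s$ and $s'$ are at distance at most about $s+s'$. So no depth is negative, and all pieces of depth $0$ have the same centre. This centre gives the Frankl family in Theorem~\ref{thmmain}.

For $s\ge1$, the centres of the pieces of depth $s$ form a set of diameter about $2s$. We find a single set $X_0$ that is, in the sense of exponential averages, at distance about $s$ from them. The centre of the first piece of depth $s$ was at least as good a choice as $X_0$, and this comparison bounds the total size of all pieces of depth $s$.

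\section{Finding a centre}

Let $A$ be a random subset of $V$ and let $\lambda>1$. A \textit{$\lambda$-centre} of $A$ is a set $X\subset V$ that maximizes
$$Z_\lambda(X)=\E\,\lambda^{-|A\sd X|}.$$
The corresponding \textit{deviation} is the random set $D$ with
$\Pr[D=T]=\lambda^{-|T|}\Pr[A\sd X=T]/Z_\lambda(X)$.

\begin{lemma}\label{lemcentre}
The deviation $D$ is $\lambda$-spread, and $\Pr[y\in D]\le1/(\lambda+1)$ for every $y\in V$.
\end{lemma}
\begin{proof}
For every $Y\subset V$ we have
$$1\ge\frac{Z_\lambda(X\sd Y)}{Z_\lambda(X)}=\E\,\lambda^{2|D\cap Y|-|Y|}\ge\lambda^{|Y|}\Pr[Y\subset D].$$
For $Y=\{y\}$ and $p=\Pr[y\in D]$, the first inequality reads $p\lambda+(1-p)/\lambda\le1$, that is, $p\le1/(\lambda+1)$.
\end{proof}

A family of diameter $2\rho$ need not lie in a ball of radius close to $\rho$. The next lemma shows that, for exponential averages, it behaves almost as if it did. It is important that the loss $e^{-\rho}$ does not depend on $\lambda$.

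\begin{lemma}\label{lemhalf}
Let $\rho\ge0$, and suppose that any two sets from the support of $A$ are at distance at most $2\rho$. Then $\max_XZ_\lambda(X)\ge(e\lambda)^{-\rho}$ for every $\lambda>1$.
\end{lemma}
\begin{proof}
Put $g(\theta)=\max_X\ln Z_{e^\theta}(X)$ for $\theta\ge0$, so that $g(0)=0$. As a maximum of finitely many smooth functions, $g$ is locally Lipschitz. Let $\theta>0$ be a point at which $g$ is differentiable. Then $g'(\theta)$ equals the derivative of any function attaining the maximum. That is, $g'(\theta)=-\E|D|$, where $D$ is the deviation for an $e^\theta$-centre.

Put $p_y=\Pr[y\in D]$ and let $D'$ be an independent copy of $D$. By Lemma~\ref{lemcentre},
$$2\rho\ge\E|D\sd D'|=2\sum_yp_y(1-p_y)\ge\frac{2\,\E|D|}{1+e^{-\theta}}.$$
Hence $g'(\theta)\ge-\rho(1+e^{-\theta})$ almost everywhere. Integrating, we get $g(\theta)\ge-\rho(\theta+1)$.
\end{proof}

\section{Peeling procedure}\label{secpeel}

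In this section we prove Theorem~\ref{thmmain}. Put $\lambda=\max\{256,\,4C_0\ln(8d)\}$ and $\ff_1=\ff$. For $i=1,2,\ldots$, as long as $\ff_i\ne\emptyset$, do the following.
\begin{enumerate}
\item Let $X_i$ be a $\lambda$-centre of a uniformly random member of $\ff_i$, and let $D_i$ be the deviation.
\item Choose an integer $s_i\le d$ such that both $|D_i|\le d-s_i$ and $|D_i|\ge d-s_i$ hold with probability at least $1/2$.
\item Put $\pp_i=\ff_i\cap\bb(X_i,d-s_i)$ and $\ff_{i+1}=\ff_i\setminus\pp_i$.
\end{enumerate}
The pieces $\pp_i$ are non-empty, so the procedure stops and they partition $\ff$.

Any member of $\ff_i$, taken as $X$, gives $Z_\lambda(X)\ge\lambda^{-2d}$. Therefore some member of $\ff_i$ is within distance $2d$ of $X_i$, and so $|D_i|\le4d$ always.

\begin{lemma}\label{lemsep}
For all $i,j$, not necessarily distinct, we have $(1-16/\lambda)\,|X_i\sd X_j|\le s_i+s_j$.
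\end{lemma}
\begin{proof}
Put $Y=X_i\sd X_j$. Condition $D_i$ on the event $|D_i|\ge d-s_i$. The resulting set is $\lambda/2$-spread, so its expected intersection with $Y$ is at most $2|Y|/\lambda$. By Markov's inequality, the intersection is at most $4|Y|/\lambda$ with probability at least $1/2$. Conditioning on this event as well, we get a $\lambda/4$-spread random set.

Do the same with $D_j$ and apply Lemma~\ref{lemdisj} with $\ell=4d$. We obtain disjoint sets $T,T'$ such that $X_i\sd T$ and $X_j\sd T'$ belong to $\ff$ and
$$|T|\ge d-s_i,\qquad|T'|\ge d-s_j,\qquad|T\cap Y|+|T'\cap Y|\le8|Y|/\lambda.$$
The distance between these two members of $\ff$ is at most $2d$, and so
$$2d\ge|Y\sd(T\cup T')|=|Y|+|T|+|T'|-2|(T\cup T')\cap Y|\ge(1-16/\lambda)|Y|+2d-s_i-s_j.\qedhere$$
\end{proof}

Taking $i=j$, we see that $s_i\ge0$ for all $i$. Let $\g_s$ be the union of the pieces $\pp_i$ with $s_i=s$. By Lemma~\ref{lemsep}, all pieces with $s_i=0$ have the same centre. Thus $\g_0$ lies in one ball of radius $d$, and hence in a Frankl family $\bb$.

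\begin{lemma}\label{lemlayer}
For every $s\in[d]$ we have $|\g_s|\le2e^{2s}\sum_{u=s}^d\lambda^um_{d-u}$.
\end{lemma}
\begin{proof}
Let $I=\{i:s_i=s\}$. We may assume that $I\ne\emptyset$. By Lemma~\ref{lemsep}, the distances between the centres $X_i$, $i\in I$, are at most $2\rho$, where $\rho=s(1+32/\lambda)$. Apply Lemma~\ref{lemhalf} to the random set $X_i$, where $i\in I$ is chosen with probability $|\pp_i|/|\g_s|$. We get a set $X_0$ such that
$$\sum_{i\in I}|\pp_i|\,\lambda^{-|X_i\sd X_0|}\ge(e\lambda)^{-\rho}|\g_s|.$$
Every $A\in\pp_i$ satisfies $|A\sd X_0|\le d-s+|X_i\sd X_0|$. Since $32\ln(e\lambda)\le\lambda$, it follows that
\begin{equation}\label{eqlow}
\sum_{A\in\g_s}\lambda^{d-|A\sd X_0|}\ge\lambda^s(e\lambda)^{-\rho}|\g_s|\ge e^{-2s}|\g_s|.
\end{equation}
Now let $i=\min I$, so that $\g_s\subset\ff_i$. Using first the choice of $X_i$ and then the choice of $s_i$, we bound the left-hand side of \eqref{eqlow} by
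$$\sum_{A\in\ff_i}\lambda^{d-|A\sd X_i|}\le2\sum_{A\in\pp_i}\lambda^{d-|A\sd X_i|}\le2\sum_{u=s}^d\lambda^um_{d-u}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Since $2\sum_{s=1}^ue^{2s}\le20^u$, Lemma~\ref{lemlayer} gives
$$|\ff\setminus\bb|\le\sum_{s=1}^d|\g_s|\le\sum_{u=1}^d(20\lambda)^uM_{t+u}.$$
It remains to choose $C$ so that $C\ln(2d)\ge20\lambda$ for all $d\ge1$.
\end{proof}

\section{Proofs of Theorems~\ref{thmgrowth} and~\ref{thmher}}

We first derive a bound of Hilton--Milner type that is valid in every ambient family.

\begin{lemma}\label{lemhm}
Let $\ff\subset\aaa$ be $t$-intersecting and contained in no ball of radius $d$. Then every $\g\subset\ff$ satisfies
$$|\g|\le(d+3)\,m_{d-1}(\g)+\sum_{s=1}^dK^sm_{d-s}(\g).$$
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thmmain} with $\g$ as the ambient family, and let $X$ be the resulting centre. At most $m_{d-1}(\g)$ members of $\g$ lie in $\bb(X,d-1)$. So it suffices to show that $\g'=\g\cap\s(X,d)$ has at most $(d+2)m_{d-1}(\g)$ members. Assume that $\g'\ne\emptyset$.

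Take $A\in\ff\setminus\bb(X,d)$ and put $S=A\sd X$. By parity, $|S|=d+2h$ for an integer $h\ge1$. For $B\in\s(X,d)$ we have $|A\sd B|=2d+2h-2|S\cap(B\sd X)|$, and thus
\begin{equation}\label{eqhit}
|S\cap(B\sd X)|\ge h\qquad\text{for all }B\in\ff\cap\s(X,d).
\end{equation}
Double counting and Observation~\ref{obsone} give $h|\g'|\le(d+2h)m_{d-1}(\g)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmgrowth}]
For $q\ge2K$ we have $\sum_{s\ge1}(K/q)^s\le2K/q$, so (i) follows from Theorem~\ref{thmmain}. In (ii), suppose that $\ff$ lies in no Frankl family. Then Lemma~\ref{lemhm} gives $|\ff|\le(d+3+2K)M_t/q<M_t$, because $K>3$. So a largest family is contained in a Frankl family, and hence equals it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmher}]
If $N-k\ge2d$, then $\aaa$ has growth $(N-k)/(4d)$ by Lemma~\ref{lemher}. Both statements follow from Theorem~\ref{thmgrowth}, provided that $C'$ is large enough.
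\end{proof}

\section{Proof of Theorem~\ref{thmspan}}

Let $\ff$ be a largest $t$-intersecting subfamily of $\aaa$. Then $|\ff|\ge m_d$, and if $\ff$ is contained in a ball of radius $d$, then it equals that ball. We choose $d_0$ large in terms of $\Delta$, and then $n_0$ large in terms of $d_0$. There are three cases.

\medskip
\textbf{Case I: $d\ge d_0$.} Here $o(1)$ denotes a quantity that tends to $0$ as $d\to\infty$, uniformly in $n$. By Lemma~\ref{lemgrowth} and Theorem~\ref{thmgrowth} (i), there is $X$ with $|\ff\setminus\bb(X,d)|=o(m_d)$. Since $|\ff|\ge m_d\ge|\bb(X,d)|$, this ball has $(1-o(1))m_d$ members, and only $o(m_d)$ of them are not in $\ff$. We also have $m_{d-1}\le m_d/(\beta d)$. Hence $X$ is $d$-admissible, with some parameter $r$, and $\s=\s(X,d)$ has $(1-o(1))m_d$ members.

Let $B$ be a uniformly random member of $\s$. By the above and Observation~\ref{obsone},
\begin{equation}\label{eqmarg}
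\Pr[B\notin\ff]=o(1),\qquad\Pr[y\in B\sd X]\le\frac2{\beta d}\quad\text{for all }y\in V.
\end{equation}
Summing over $y\in X$, we get
\begin{equation}\label{eqr}
r\le2k/(\beta d).
\end{equation}

Suppose that there is $A\in\ff\setminus\bb(X,d)$. Put $S=A\sd X$ and write $|S|=d+2h$, where $h\ge1$. Then $|X\setminus A|=r+h$. We split $|S\cap(B\sd X)|$ into
$$a(B)=|X\setminus(A\cup B)|\qquad\text{and}\qquad b(B)=|(A\cap B)\setminus X|.$$
By \eqref{eqhit} and \eqref{eqmarg} we have $(1-o(1))h\le\E(a+b)\le2(d+2h)/(\beta d)$. Therefore $h=O(1)$, $|S|\le2d$ and $\E(a+b)=O(1)$. We shall find $\Omega(m_d)$ members of $\s$ with $a=b=0$. They are not in $\ff$ by \eqref{eqhit}, which contradicts \eqref{eqmarg}. Below, `far' refers to the graph $A\cup B\cup X$.

\smallskip
We first show that \textit{$\Omega(m_d)$ members of $\s$ have $a=0$ and $b=O(1)$.} By Markov's inequality, this holds whenever $\E a\le2/3$. If $r\le\beta d/5$, then \eqref{eqmarg} gives $\E a\le2/5+o(1)$. So we assume that $r>\beta d/5$. Then $d^2=O(n)$ by \eqref{eqr}, and in particular $t=\Omega(n)$. We treat the two types of ambient families separately.

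\smallskip
\textit{Hamilton cycles.} Put $c=d-r$, so that $c\ge d/2\ge r$. For $B\in\s$, the graph $P=B\cap X$ consists of $c$ paths, possibly single vertices, which are joined in $B$ by the $c$ new edges. Call an edge of $P$ \textit{inner} if both its ends have degree $2$ in $P$. There are at least $n-3c$ inner edges.

Fix $x\in X$, and let $\s_x$ consist of the members of $\s$ that omit $x$. As $|X|\le n$, some edge $z=uv\in X$ is inner for at least $(1-3c/n)|\s_x|$ members $B\in\s_x$. For such $B$, let $Q$ be the path of $P\setminus\{z\}$ that contains $v$. It has at least one edge. Cut $Q$ out of $B$ and close the gap. The closing edge is incident to $u$ and is not in $X$, since it differs from both edges of $P$ at $u$. Now insert $Q$, in either direction, in place of one of the remaining $c-1$ new edges of $B$. For all but $O(1)$ choices the resulting Hamilton cycle $B'$ satisfies $B'\cap X=P\setminus\{z\}$, and then $B'\in\bb(X\setminus\{x,z\},d)$.

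The cycle $B'$ determines $B$ and the choices made. Indeed, $Q$ is the component of $B'\cap X$ that contains $v$. To get $B$, we cut $Q$ out, close the gap, and insert $Q$ in place of the only new edge at $u$, with $v$ next to $u$. Thus
$$(1-3c/n)(2c-O(1))|\s_x|\le m_d,$$
which gives $\Pr[x\notin B]\le(1+o(1))/(2c)$. Summing over the $r+h$ edges $x\in X\setminus A$, we get $\E a\le1/2+o(1)$.

\smallskip
\textit{Prescribed degrees.} Let $B\in\s$ have $a(B)\ge1$, and take $uv\in X\setminus(A\cup B)$. Since $\deg_X\le\deg_B$, the graph $B$ has new edges $uu'$ and $vv'$. Choose a new edge $pp'$ far from these two, and then an edge $ww'\in A\cap B\cap X$ far from all three. As $|A\cap B\cap X|\ge t-h$, there are $\Omega(dn)=\Omega(d^3)$ choices. Replace
$$uu',\ vv',\ ww',\ pp'\qquad\text{by}\qquad uv,\ u'w,\ w'p,\ p'v'.$$
In the bipartite case we name the vertices so that $u,w,p$ lie in one class. The last three added edges are outside $A\cup B\cup X$. So the result $B'$ belongs to $\s$, and $a(B')=a(B)-1$, $b(B')\le b(B)$.

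Each $B'$ arises $O(d^3)$ times. Indeed, there are $O(d)$ choices for each of $uv\in S$, $ww'\in X\setminus B'$ and $p'v'\in B'\setminus X$, and then $O(1)$ choices for $u'$ and $p$.

By Markov's inequality and the pigeonhole principle, $\Omega(m_d)$ members of $\s$ have $a+b=O(1)$ and the same value of $a$. Applying the replacement $a$ times, we get $\Omega(m_d)$ members with $a=0$ and $b=O(1)$.

\smallskip
It remains to get rid of $b$, and this is done in the same way for both types. Let $B\in\s$ have $a(B)=0$ and $b(B)\ge1$. Take $y\in(A\cap B)\setminus X$ and switch it with a far new edge. There are at least $d/2-O(1)$ choices. The result lies in $\s$, has $a=0$ and a smaller value of $b$, and arises at most $\Delta^2|S|=O(d)$ times. After $O(1)$ such steps we have $\Omega(m_d)$ members with $a=b=0$. This is the desired contradiction, and so $\ff=\bb(X,d)$.

\medskip
\textbf{Case II: $3\le d<d_0$.} Implicit constants may now depend on $d_0$. Put $r=\lfloor d/2\rfloor$. By Lemma~\ref{lemsmall} we have $|\ff|=\Omega(n^r)$. Suppose that $\ff$ is not a ball of radius $d$ with a $d$-admissible centre. By Observation~\ref{obsadm} or by Lemma~\ref{lemhm},
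\begin{equation}\label{eqdense}
\text{every $\g\subset\ff$ has $\Omega(|\g|)$ members in some ball of radius $d-1$.}
\end{equation}
Call $X$ \textit{heavy} if $|\ff\cap\bb(X,d-1)|\ge Ln^{r-1}$, where $L$ is a large constant. By \eqref{eqdense}, a heavy set exists. Since $m_{2r-1}=O(n^{r-1})$, we must have $d=2r+1$. By Observation~\ref{obsadm} and Lemma~\ref{lemsmall}, every heavy $X$ is $2r$-admissible with parameter $r$. This means that $|X|=k$ and $\deg_X=f$.

Suppose that $X\ne X'$ are both heavy, and put $Y=X\sd X'$. Then $|Y|\le4d$, and $|Y|\ge4$ because $X$ and $X'$ have the same degrees. As $m_{d-2}=O(n^{r-1})$, Observation~\ref{obsone} allows us to choose $B\in\ff\cap\s(X,d-1)$ with $B\sd X$ disjoint from $Y$. Likewise, we choose $B'\in\ff\cap\s(X',d-1)$ with $B'\sd X'$ disjoint from $Y\cup(B\sd X)$. Then $|B\sd B'|=|Y|+2d-2>2d$, which is impossible.

So there is exactly one heavy $X$. Applying \eqref{eqdense} to $\ff\setminus\bb(X,d-1)$, we get
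\begin{equation}\label{eqheavy}
|\ff|\le|\bb(X,d-1)|+O(n^{r-1}).
\end{equation}
In particular, $|\s(X,d-1)|=\Omega(n^r)$. Fix a new edge in each $B\in\s(X,d-1)$. All but $O(1)$ edges of $X$ belong to $B$ and are far from this edge in $B\cup X$. Hence some $x\in X$ has this property for at least half of the sets $B$. Switching $x$ with the fixed edges, we obtain $\Omega(n^r)$ members of $\bb(X\setminus\{x\},d)$ that omit $r+1$ edges of $X$ and so lie outside $\bb(X,d-1)$. The former ball contains the latter, so \eqref{eqheavy} gives $m_d>|\ff|$, a contradiction.

\medskip
\textbf{Case III: $d\le2$.} Distinct members of $\aaa$ are at distance at least $4$, with equality only if their symmetric difference is a $4$-cycle. If $|\ff|\le2$, then $\ff$ lies in a trivial family. Otherwise $d=2$. Take distinct $B_1,B_2,B_3\in\ff$, and let $X$ consist of the edges that lie in at least two of them. The sets $E_i=B_i\sd X$ are disjoint and have size $2$, and any two of them form a $4$-cycle. Thus they are either the three perfect matchings of a $K_4$, or three paths of length $2$ with the same ends.

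Let $B$ be another member of $\ff$ and put $E=B\sd X$. Since $|E\sd E_i|=4$, the number $g=|E\cap E_i|$ does not depend on $i$, and $|E|=2+2g$. If $g=1$, then the $4$-cycle $E\sd E_1$ contains one edge from each $E_i$. This is impossible, as three such edges never form a path. If $g=2$, then $E=E_1\cup E_2\cup E_3$, and comparing degrees gives $f-\deg_X=3(f-\deg_X)$. So $\deg_X=f$, which is impossible because $|B_1\sd X|=2$. Hence $g=0$ and $\ff\subset\bb(X,2)$. This completes the proof of Theorem~\ref{thmspan}.\qed

\begin{proof}[Proof of Corollary~\ref{corham}]
For a graph $P$ of maximum degree at most $2$, let $p(P)$ be half the number of its vertices of degree $1$. If $P$ has $n-c$ edges, where $c\ge3$, then it lies in $(c-1)!\,2^{p(P)-1}$ Hamilton cycles if it is acyclic, and in none otherwise. So the largest trivial family has size $T=(d-1)!\,2^{\min\{t,d\}-1}$.

By Case I and \eqref{eqr}, every largest family equals $\bb(X,d)$, where $X$ is $d$-admissible with parameter $r=O_\tau(1)$. Its size is at most
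\begin{equation}\label{eqham}
(d-r-1)!\sum_{R\in\binom Xr}2^{p(X\setminus R)-1}.
\end{equation}
We claim that \eqref{eqham} is at most $(\alpha^r/r!+o(1))T$, where
$$\alpha=\frac{2\tau}{1-\tau}\quad\text{for }\tau<\tfrac12,\qquad\alpha=\frac{7\tau-3}{8(1-\tau)}\quad\text{for }\tau>\tfrac12.$$
For $\tau<1/2$ this follows from $p(X\setminus R)\le t+r$.

Let $\tau>1/2$ and $p=p(X)$. Deleting an edge that has $\ell$ ends of degree $1$ multiplies $2^p$ by $2^{1-\ell}\le2-3\ell/4$. The sum of these factors over all edges of $X$ is at most $2|X|-3p/2$. For disjoint edges the factors multiply, and only $O(n^{r-1})$ sets $R$ contain adjacent edges. So the sum in \eqref{eqham} is at most $(1+o(1))2^{p-1}(2t-3p/2)^r/r!$. For large $n$ the main term increases with $p$, and $p\le n-|X|=d-2r$. Substituting this value proves the claim.

If $\alpha<1$, the claim forces $r=0$. On the other hand, there is a Frankl family with $r=1$ of size $(\alpha+o(1))T$. For $\tau<1/2$, take $X$ to be a matching. For $\tau>1/2$, take $d-3$ isolated edges together with a path through the remaining vertices. In both examples \eqref{eqham} equals $(\alpha+o(1))T$, and it overcounts only the $O(T/n^2)$ cycles that contain $X$. It remains to note that $\alpha<1$ on the first pair of intervals in the statement and $\alpha>1$ on the second.
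\end{proof}

\section{Sharpness of the thresholds}\label{secsharp}

In both examples $t=1$, so that $d=k-1$.

\smallskip
\textbf{Asymptotic threshold.} We use an intersecting spread family of the type considered in \cite{LSZ,ALWZ}. Let $b$ be large, and take $b^b$ disjoint blocks of size $b$. Let $\g$ consist of the sets formed by one whole block and one element from each other block. It is an intersecting family with $k=b^b+b-1$.

A uniformly random $A\in\g$ is $b/2$-spread. Indeed, if $Y$ meets every block at most once, then $\Pr[Y\subset A]\le(1+|Y|)b^{-|Y|}$. Otherwise $Y$ determines the whole block, and the probability is at most $b^{-b}b^{-(|Y|-b)}$. Put $q=b/2-1$. For every set $X$ we have
$$\E\,q^{2|A\cap X|}=\sum_{Y\subset X}(q^2-1)^{|Y|}\Pr[Y\subset A]\le\Big(1+\frac{q^2-1}{q+1}\Big)^{|X|}=q^{|X|}.$$
By Markov's inequality, $M_u(\g)\le q^{-u}|\g|$ for all $u\in[k]$.

Form $\aaa$ by adding to $\g$, on new elements, $\lceil|\g|/q\rceil$ sets of size $k$ that share one element and are otherwise disjoint. Then $M_1(\aaa)=\lceil|\g|/q\rceil$, and $M_u(\aaa)=M_u(\g)$ for $u\ge2$. Thus $\aaa$ has growth $q=\Theta(\log d/\log\log d)$, while $|\g|\ge qM_1(\aaa)/2$. We do not know whether the remaining factor $\log\log d$ can be closed.

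\smallskip
\textbf{Exact threshold.} This example is modelled on the family of Hilton and Milner \cite{HM}. Let $k\ge3$. For each $i\in[k]$ take $k^k$ sets, each consisting of $0$, $i$ and $k-2$ elements that lie in no other set. Let $\aaa$ consist of these sets together with $[k]$. Then $M_1=k^{k+1}$, $M_2=k^k$ and $M_u=1$ for $3\le u\le k$, once we know that $\aaa$ itself is not a Frankl family.

To see the latter, suppose that every member contains more than half of $X$. Every element other than $0$ lies in at most a third of the sets that contain $0$. Averaging over these sets gives $X=\{0\}$, which is disjoint from $[k]$, a contradiction. So $\aaa$ has growth $d+1$, and its largest intersecting subfamily, namely $\aaa$, is not a Frankl family.

\end{document}
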